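\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\DA}{\mathcal D(\mathcal A)}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\norm}[1]{\|#1\|}

\title[Regularization by energy extraction]{Regularization by energy extraction for the inverse problem for the 1+1 dimensional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recovery of a wave speed $c(x)$ on the half axis from a noisy Neumann-to-Dirichlet map is studied. Korpela, Lassas and Oksanen showed that this problem has a regularization strategy whose $L^\infty$ error is $O(\epsilon^{1/18})$ at noise level $\epsilon$. We give a short, elementary proof of their theorem. It rests on the observation that the distance a wave travels in time $r$ equals the supremum of the energies that can be drawn from the static solution $w(t,x)=x$ in time $2r$. The resulting strategy consists of one supremum and one infimum, and it is Lipschitz continuous on the whole data space. With the same hypotheses and the same choice of parameter, its error is $O(\epsilon^{2/9})$.
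\end{abstract}

\maketitle

\section{Introduction}

We study the problem of finding the wave speed $c(x)$ in
\begin{equation}\label{wave}
(\p_t^2-c(x)^2\p_x^2)u(t,x)=0
\end{equation}
from inexact boundary measurements. Korpela, Lassas and Oksanen \cite{KLO} constructed a regularization strategy for this problem by the Boundary Control method. They form the connecting operator from the Blagove\v s\v censki\u\i\ identities, invert its regularized truncations, and obtain the volumes of the domains of influence. They then differentiate the volumes, take a reciprocal, integrate, and invert the resulting change of coordinates. Each inversion needs a cutoff and a stability estimate.

Here we prove their theorem without inverting any operator or function built from the data. The function $w(t,x)=x$ solves (\ref{wave}) for every $c$, and its energy density $w_x^2+c^{-2}w_t^2$ is equal to one. Thus, for this solution, energy is Euclidean length. The energy that can be drawn out through the boundary is a supremum of linear functionals of the data, so its stability follows from the Cauchy--Schwarz inequality. To evaluate the supremum we need only conservation of energy and one Picard iteration.

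\subsection{Statement of the results}

The setting is that of \cite{KLO}. Let $M=[0,\infty)$, fix $C_0,C_1,L,m>0$ and $T>L/C_0$, and put
\[
\DA=\{c:\ C_0\le c\le C_1,\ \norm{c}_{C^2(M)}\le m,\ c-1\in C_0^2(0,L)\}.
\]
For $c\in\DA$ and $f\in L^2(0,2T)$, let $u^f\in H^1((0,2T)\times M)$ be the solution of (\ref{wave}) with
\[
\p_xu(t,0)=f(t),\qquad u|_{t=0}=\p_tu|_{t=0}=0.
\]
The Neumann-to-Dirichlet map is $\Lambda f=u^f|_{x=0}$. It belongs to the space $Y$ of bounded operators on $L^2(0,2T)$. We write $\A(c)=\Lambda$ and $X=L^\infty(M)$. Functions are real valued, $\norm{\cdot}$ is the norm of $L^2(0,2T)$, and $C$ denotes constants that depend only on $C_0,C_1,L,m,T$.

The travel time and its inverse function are
\[
\tau(x)=\int_0^x\frac{dy}{c(y)},\qquad \chi=\tau^{-1}.
\]
Since $\chi'(r)=c(\chi(r))$ and $\chi(T)>L$, the restriction of $\chi$ to $[0,T]$ determines $c$. Let $If(t)=\int_0^tf(s)\,ds$. For any $\tL\in Y$, $r\in[0,T]$ and $\alpha>0$ we set
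\begin{equation}\label{S}
W_r(\tL,f)=2\int_0^{2r}(1+If)\,\tL f\,dt,\qquad
S_\alpha\tL(r)=\sup_{\norm{f}^2\le1/\alpha}W_r(\tL,f).
\end{equation}
The first result recovers $\chi$ from exact data.

\begin{theorem}\label{formula}
Let $c\in\DA$, $\Lambda=\A(c)$ and $\kappa=e^{mL/C_0}$. Then
\[
\chi(r)-2\kappa^4\alpha\le S_\alpha\Lambda(r)\le\chi(r),\qquad r\in[0,T],\ \alpha>0.
\]
In particular, $\chi(r)=\sup\{W_r(\Lambda,f):f\in L^2(0,2T)\}$.
\end{theorem}

Noisy data are arbitrary operators $\tL\in Y$ with $\norm{\tL-\Lambda}_Y\le\epsilon$. They need not lie in the range of $\A$. We use the terminology of \cite{EHN,KLO}.

\begin{definition}
A \emph{regularization strategy} is a family of continuous maps $\mathcal R_\alpha:Y\to X$, $0<\alpha<\alpha_0$, such that $\mathcal R_\alpha(\A(c))\to c$ as $\alpha\to0$ for each $c\in\DA$. It is \emph{admissible} with the choice of parameter $\alpha(\epsilon)$ if, for each $c\in\DA$, both $\alpha(\epsilon)$ and
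\[
\operatorname{err}(c,\epsilon)=\sup\big\{\norm{\mathcal R_{\alpha(\epsilon)}\tL-c}_X:\ \tL\in Y,\ \norm{\tL-\A(c)}_Y\le\epsilon\big\}
\]
tend to zero as $\epsilon\to0$.
\end{definition}

The second result is the main theorem of \cite{KLO}, with $2/9$ in place of the exponent $1/18$.

\begin{theorem}\label{main}
There are a regularization strategy $\mathcal R_\alpha$, admissible with
\[
\alpha(\epsilon)=2^{\frac{13}9}T^{\frac49}\epsilon^{\frac49},
\]
and constants $\epsilon_0\in(0,1]$ and $C>0$ such that
\[
\operatorname{err}(c,\epsilon)\le C\epsilon^{\frac29}\le C\epsilon^{\frac1{18}}
\]
for all $c\in\DA$ and $\epsilon\in(0,\epsilon_0)$.
\end{theorem}

The map $\mathcal R_\alpha$ and the number $\epsilon_0$ are written out in (\ref{R}) and (\ref{eps0}). We do not claim that the exponent $2/9$ is optimal. The only result on the wave equation that we take for granted is the well-posedness of the direct problem, which is already needed to define $\Lambda$; see Appendix A.

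\subsection{Previous literature}

The one dimensional inverse problem was first solved in spectral form, see Gel'fand and Levitan \cite{GL} and Krein \cite{Kr}. Time domain methods were given by Blagove\v s\v censki\u\i\ \cite{Bl} and by Sondhi and Gopinath \cite{SG}. Stability with respect to the impulse response was studied by Symes \cite{Sy}, using energy estimates in which $x$ is the evolution variable.

The strategy of \cite{KLO} descends from Belishev's Boundary Control method \cite{Be} through its time-reversal variant \cite{BKLS}. It was discretized in \cite{KLO2}, compared numerically with the Sondhi--Gopinath method in \cite{AB}, and applied to an inverse spectral problem in \cite{HKLO}.

Several ideas below are borrowed. From \cite{KLO} we keep the plan of solving a quadratic extremal problem for each $r$ and then taking a difference quotient. As there, an almost extremal source is found by smoothing a jump and solving the wave equation sideways, which we do by the classical iteration along characteristics \cite[Ch.~V]{CH}. Harmonic functions, being static solutions for every $c$, have been used before to recover Euclidean coordinates; see \cite{Be} and, with the energy inner product, \cite{CHKU}. The supremum in Theorem \ref{formula} is a finite time version of the available storage of Willems \cite{Wi}. The formula is also a time domain relative of the recovery of a canonical system from its reproducing kernels at zero \cite{MP}. Finally, the infimum in (\ref{Phi}) is McShane's extension formula \cite{Mc}. Our contribution is the formulation (\ref{S}) and the resulting proof of Theorem \ref{main}.

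\section{Extraction of energy through the boundary}

This section contains the proof of Theorem \ref{formula}. Fix $c\in\DA$. We begin with the energy balance in a trapezoid bounded above and below by characteristics.

\begin{lemma}\label{energy}
Let $\ell>0$ and $s\ge2\tau(\ell)$. Let $w$ be a $C^2$ solution of (\ref{wave}) in
\[
\{(t,x):\ 0\le x\le\ell,\ \tau(x)\le t\le s-\tau(x)\}
\]
that is constant on the side $x=\ell$. Then
\[
2\int_0^s(w_tw_x)(t,0)\,dt
=\int_0^\ell\Big|\frac d{dx}w(\tau(x),x)\Big|^2dx
-\int_0^\ell\Big|\frac d{dx}w(s-\tau(x),x)\Big|^2dx.
\]
\end{lemma}

When $s=2\tau(\ell)$ the trapezoid is a triangle, and the condition at $x=\ell$ is void.

\begin{proof}
Let $F(x)=\int_{\tau(x)}^{s-\tau(x)}2w_tw_x\,dt$, so that $F(\ell)=0$. By (\ref{wave}) we have $\p_x(2w_tw_x)=\p_t(w_x^2+c^{-2}w_t^2)$. As $\tau'=1/c$, this gives
\[
F'(x)=(w_x-c^{-1}w_t)^2\big|_{t=s-\tau(x)}-(w_x+c^{-1}w_t)^2\big|_{t=\tau(x)}.
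\]
Integrate over $[0,\ell]$.
\end{proof}

Next we construct a wave that loses all its energy through $x=0$.

\begin{lemma}\label{control}
Let $r,\delta>0$ and $\ell=\chi(r)$. There is a $C^2$ solution $w$ of (\ref{wave}) in $\R\times[0,\ell]$ such that
\begin{itemize}
\item[(a)] $w=x$ for $t\le\tau(x)$, while $w=\ell$ for $x=\ell$ and for $t\ge2r+\delta-\tau(x)$;
\item[(b)] on the line $x=0$, the function $w_x$ is smooth, $2w_tw_x\le\kappa^2/2$, and $\int_\R w_{tx}^2\,dt\le4\kappa^2/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a smooth $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,r]$, $\phi=0$ on $[r+\delta,\infty)$, and $|\phi'|\le2/\delta$. We solve (\ref{wave}) with the data $w=\ell$, $w_x=\phi$ on the line $x=\ell$, using the unknowns $p_\pm=w_x\pm c^{-1}w_t$.

Put $b=c'/(2c)$. The characteristics through $(t,x)$ are the curves $y\mapsto(t_\pm(y),y)$, where $t_\pm(y)=t\mp(\tau(y)-\tau(x))$. Consider the system
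\begin{equation}\label{volterra}
p_\pm(t,x)=\phi(t_\pm(\ell))\pm\int_x^\ell b(y)\,(p_+-p_-)(t_\pm(y),y)\,dy
\end{equation}
and its Neumann series $p_\pm=\sum_{n\ge0}p_{\pm,n}$, with $p_{\pm,0}=\phi(t_\pm(\ell))$. Let $\mu(x)=2\int_x^\ell|b|\,dy$, so that $\mu\le mL/C_0$. Translations in $t$ commute with $\p_t$ and preserve $L^q$ norms. Hence induction on $n$ gives
\[
\norm{\p_t^kp_{\pm,n}(\cdot,x)}_{L^q(\R)}\le\frac{\mu(x)^n}{n!}\norm{\phi^{(k)}}_{L^q(\R)}
\]
for $q=\infty$, $k\ge0$, and for $q=2$, $k=1$. Thus the series and all its $t$-derivatives converge uniformly, the sum solves (\ref{volterra}), and
\begin{equation}\label{bounds}
|p_\pm|\le\kappa,\qquad \norm{\p_tp_\pm(\cdot,0)}_{L^2(\R)}\le2\kappa\delta^{-1/2}.
\end{equation}

By (\ref{volterra}), $p_\pm\in C^1$ and $(\p_x\mp c^{-1}\p_t)p_\pm=\mp b(p_+-p_-)$. The difference and the sum of these two equations read
\[
\p_x\big(c(p_+-p_-)\big)=\p_t(p_++p_-),\qquad
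\p_x(p_++p_-)=c^{-1}\p_t(p_+-p_-).
\]
By the first identity there is $w\in C^2$ with
\[
w_x=\tfrac12(p_++p_-),\qquad w_t=\tfrac c2(p_+-p_-),\qquad w(0,0)=0,
\]
and by the second it solves (\ref{wave}). At $x=0$ we have $c=1$ and $2w_tw_x=(p_+^2-p_-^2)/2$, so (\ref{bounds}) gives (b).

If $(t,x)$ lies in one of the regions $t\le\tau(x)$ or $t\ge2r+\delta-\tau(x)$, then both paths of integration in (\ref{volterra}) stay in that region. Therefore $p_{\pm,0}=1$ in the first region, $p_{\pm,0}=0$ in the second, and all later terms of the series vanish in both. Moreover $p_+=p_-$ on $x=\ell$. This gives (a).
\end{proof}

We call $f$ a \emph{smooth source} if $f\in C^\infty(\R)$ and $f=0$ for $t\le0$. For such $f$ the function $w^f=x+u^{If}$ is a $C^2$ solution of (\ref{wave}) in $[0,2T]\times M$, and
\begin{equation}\label{wf}
w^f_x(\cdot,0)=1+If,\qquad w^f_t(\cdot,0)=\Lambda f,\qquad w^f=x\ \text{ for }t\le\tau(x).
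\end{equation}
These standard facts are checked in Appendix A. They show that $W_r(\Lambda,f)$ is the left-hand side in Lemma \ref{energy} for $w=w^f$ and $s=2r$.

\begin{proof}[Proof of Theorem \ref{formula}]
The case $r=0$ is trivial, so let $r>0$. For a smooth source $f$, Lemma \ref{energy} with $\ell=\chi(r)$ and $s=2r$ gives
\[
W_r(\Lambda,f)=\chi(r)-\int_0^{\chi(r)}\Big|\frac d{dx}w^f(2r-\tau(x),x)\Big|^2dx\le\chi(r).
\]
By density, $W_r(\Lambda,f)\le\chi(r)$ for all $f\in L^2(0,2T)$.

For the lower bound, take $w$ from Lemma \ref{control} with $\delta=4\kappa^2\alpha$, and let $f=w_{tx}(\cdot,0)$. This is a smooth source with $\norm f^2\le1/\alpha$ and $1+If=w_x(\cdot,0)$. The difference $z=w-w^f$ vanishes on $t=\tau(x)$ and satisfies $z_x(\cdot,0)=0$. For $0<s\le2r$, Lemma \ref{energy} with $\ell=\chi(s/2)$ shows that $z$ is constant on the upper side of the triangle, whence
\[
z(s,0)=z(s/2,\chi(s/2))=0.
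\]
Thus $\Lambda f=w_t(\cdot,0)$ on $(0,2r)$. Now we apply Lemma \ref{energy} to $w$, which is defined for all times, with $\ell=\chi(r)$ and $s=2r+\delta$. By (a) and (b),
\[
\chi(r)=2\int_0^{2r+\delta}(w_tw_x)(t,0)\,dt
\le W_r(\Lambda,f)+\frac{\kappa^2\delta}2
\le S_\alpha\Lambda(r)+2\kappa^4\alpha.\qedhere
\]
\end{proof}

\section{Stability of the reconstruction}

We now turn to Theorem \ref{main}. Let $Z$ be the space of all bounded functions on $[0,T]$ with the supremum norm, and let
\[
0<\alpha<\alpha_0=(T-L/C_0)^2,\qquad h=\alpha^{1/2}.
\]
Then $h<T$ and $\tau(L)\le T-h$. We use repeatedly that if two functions differ by at most $\eta$ everywhere, then so do their suprema and their infima.

\begin{proposition}\label{lipS}
The map $S_\alpha$ takes $Y$ into $Z$ and is Lipschitz continuous with constant $C/\alpha$.
\end{proposition}

\begin{proof}
Let $\mathcal E\in Y$ and $\norm f^2\le1/\alpha$. Since $\norm{If}\le2T\norm f$ and $\alpha<T^2$,
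\[
|W_r(\mathcal E,f)|\le2\big(\sqrt{2T}+2T\norm f\big)\norm f\,\norm{\mathcal E}_Y\le C\alpha^{-1}\norm{\mathcal E}_Y.
\]
Both claims follow, because $W_r$ is linear in its first argument.
\end{proof}

Differentiation and the return to the coordinate $x$ are done in a single step. For $g\in Z$ we define
\begin{equation}\label{Phi}
\Phi_hg(x)=\inf_{0\le r\le T-h}\Big(\frac{g(r+h)-g(r)}h+m|g(r)-x|\Big),\qquad 0\le x\le L,
\end{equation}
and $\Phi_hg(x)=1$ for $x>L$.

\begin{proposition}\label{lipPhi}
The map $\Phi_h$ takes $Z$ into $X$ and is Lipschitz continuous with constant $2/h+m$. For $c\in\DA$ we have $\norm{\Phi_h\chi-c}_X\le mC_1h$.
\end{proposition}

\begin{proof}
The expression under the infimum is bounded in $r$, is $m$-Lipschitz in $x$, and is $(2/h+m)$-Lipschitz in $g$. This proves the first claim.

Let $0\le x\le L$. Since $|c'|\le m$, we have
\[
c(x)=\min_{0\le r\le T-h}\big(c(\chi(r))+m|\chi(r)-x|\big),
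\]
the minimum being attained at $r=\tau(x)$. Moreover $\chi'=c\circ\chi$ and $|\chi''|\le mC_1$, so $c(\chi(r))$ differs from $(\chi(r+h)-\chi(r))/h$ by at most $mC_1h$. Hence $|\Phi_h\chi(x)-c(x)|\le mC_1h$. For $x>L$ both functions equal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We define
\begin{equation}\label{R}
\mathcal R_\alpha=\Phi_h\circ S_\alpha:Y\to X,\qquad h=\alpha^{1/2}.
\end{equation}
By Propositions \ref{lipS} and \ref{lipPhi} this map is Lipschitz continuous. Let $c\in\DA$ and $\norm{\tL-\A(c)}_Y\le\epsilon$. Theorem \ref{formula} and Proposition \ref{lipS} give $\norm{S_\alpha\tL-\chi}_Z\le C(\alpha+\epsilon/\alpha)$. By Proposition \ref{lipPhi},
\[
\norm{\mathcal R_\alpha\tL-c}_X
\le\frac Ch\Big(\alpha+\frac\epsilon\alpha\Big)+mC_1h
\le C\big(\alpha^{1/2}+\epsilon\alpha^{-3/2}\big).
\]
The case $\epsilon=0$ shows that $\mathcal R_\alpha$ is a regularization strategy. Let
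\begin{equation}\label{eps0}
\epsilon_0=\min\big\{1,\ 2^{-13/4}T^{-1}\alpha_0^{9/4}\big\}.
\end{equation}
For $0<\epsilon<\epsilon_0$ we have $\alpha(\epsilon)<\alpha_0$, and therefore
\[
\operatorname{err}(c,\epsilon)\le C(\epsilon^{2/9}+\epsilon^{1/3})\le C\epsilon^{2/9}.
\]
In particular, the strategy is admissible.
\end{proof}

The following two remarks are not needed for Theorem \ref{main}.

\begin{remark}
An advantage stressed in \cite{KLO} is that no optimization with spurious local extrema has to be carried out. This can be arranged for the supremum in (\ref{S}) as well, by subtracting $\alpha^2\norm f^2$ from $W_r$. Doing so lowers $S_\alpha$ by at most $\alpha$ and preserves Proposition \ref{lipS}, so the proof of Theorem \ref{main} is unchanged. The quadratic part of $W_r(\Lambda,\cdot)$ is nonpositive, as $W_r(\Lambda,\cdot)$ is bounded above, and the noise adds at most $4T\epsilon\norm f^2$ to it. For $T\epsilon<2^8$ we have $4T\epsilon<\alpha(\epsilon)^2$. One then maximizes a strictly concave quadratic function over a ball.
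\end{remark}

\begin{remark}
The journal version of \cite{KLO} assumes in addition that $c-1$ is bounded in $C^3_0$, and gives the rate $\epsilon^{1/54}$ in $C^2(M)$; see also \cite{KLO2}. This form follows by mollification, as it does there. Extend $c$ and $\mathcal R_\alpha\tL$ by one to $x<0$, and let $\rho_\nu$ be a standard mollifier of width $\nu\le C$. Convolution with $\rho_\nu$ is continuous from $L^\infty$ to $C^2$, and
\[
\norm{\rho_\nu*\mathcal R_\alpha\tL-c}_{C^2(M)}\le C\big(\nu^{-2}\norm{\mathcal R_\alpha\tL-c}_X+\nu\norm c_{C^3(M)}\big).
\]
The choice $\nu=\alpha^{1/6}$, $\alpha=\alpha(\epsilon)$ gives the rate $\epsilon^{2/27}$.
\end{remark}

\section*{Appendix A: The direct problem}

The definition of $\Lambda$ rests on the following classical fact (see \cite{La} for the general theory). For $c\in\DA$ and $f\in L^2(0,2T)$ the direct problem has a unique solution $u^f\in H^1((0,2T)\times M)$, and the map $f\mapsto u^f$ is bounded. We deduce from it the properties of $w^f$ stated in (\ref{wf}).

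By uniqueness, $u^{If}=Iu^f$, where $I$ acts in time. If $f$ is a smooth source, then $u=u^{If}$ satisfies $u_t=u^f$ and $u=I^{k+1}u^{f^{(k)}}$ for every $k$. Hence $u\in C^\infty([0,2T];H^1(M))$. The equation $u_{xx}=c^{-2}u_{tt}$ improves this to $u\in C^\infty([0,2T];H^3(M))$, so $u$ is of class $C^2$. The first two identities in (\ref{wf}) follow.

The third is the finite speed of propagation. The energy
\[
E(t)=\int_{\chi(t)}^\infty(u_x^2+c^{-2}u_t^2)\,dx
\]
satisfies $E(0)=0$ and $E'(t)=-c\,(u_x+c^{-1}u_t)^2|_{x=\chi(t)}\le0$. Thus $u_t=0$, and hence $u=0$, for $t\le\tau(x)$.

\end{document}
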